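\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{booktabs}
\usepackage{xcolor}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\wt}{\operatorname{wt}}
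\newcommand{\term}[1]{{\em\color{blue}#1}}

\title[Positivity for twisted Hall-Littlewood structure constants]{Positivity for twisted Hall-Littlewood structure constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2023, Cuenca and Olshanski showed that the product of the Hall-Littlewood functions $P_\mu(x^2;t^2)$ and $P_\nu(x;-t)$ has, up to explicit signs, nonnegative coefficients in the basis $P_\lambda(x;-t)$ whenever $1/t$ is an odd prime power. They applied this to construct harmonic functions on a branching graph attached to the finite unitary groups. The graph makes sense for every real $0<t<1$, but their counting argument does not.

We determine all real values of $t$ for which these coefficients are nonnegative: they form the interval $0\le t\le(\sqrt5-1)/2$. More strongly, each coefficient is a polynomial in $t$ and $1-t-t^2$ with nonnegative integer coefficients, given by a sum over walks on affine involutions. Both statements hold for every irreducible reduced root system. The proof realizes the product in the Lusztig-Vogan module of an affine Hecke algebra.
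\end{abstract}
\maketitle

\section{Introduction and main results}

The Hall-Littlewood functions $P_\lambda(x;t)$ form a basis of the algebra $\Lambda$ of symmetric functions, and their structure constants are defined by
\begin{align}\label{E:HL}
P_\mu(x;t)P_\nu(x;t)=\sum_\lambda c_{\mu\nu}^\lambda(t)P_\lambda(x;t).
\end{align}
At $t=0$ these are the Littlewood-Richardson coefficients. When $q=1/t$ is a prime power, they are, up to a power of $q$, the Hall numbers, which count submodules of a finite module over a discrete valuation ring \cite[Chapters II and III]{Mac95}. Thus $c_{\mu\nu}^\lambda(t)\ge0$ at these special values. Maley proved that the Hall polynomials have nonnegative coefficients in powers of $q-1$, and the gallery formulas of Schwer and Ram extend this to all root systems. In terms of $t$, the result reads as follows.

\begin{theorem}[\cite{Maley,Schwer,Ram}]\label{T:old1}
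Each $c_{\mu\nu}^\lambda(t)$ lies in $\NN[t,1-t]$. In particular, it is nonnegative for $0\le t\le1$.
\end{theorem}

Replacing the finite general linear groups by the finite unitary groups leads to a twisted form of (\ref{E:HL}). Put $n(\lambda)=\sum_i(i-1)\lambda_i$ and $\widetilde P_\lambda=(-1)^{n(\lambda)}P_\lambda(x;-t)$, and write $x^2=(x_1^2,x_2^2,\ldots)$. The \term{twisted structure constants} are the polynomials $f_{\mu\nu}^\lambda(t)$ in
\begin{align}\label{E:twistA}
P_\mu(x^2;t^2)\,\widetilde P_\nu=\sum_\lambda f_{\mu\nu}^\lambda(t)\,\widetilde P_\lambda .
\end{align}
Cuenca and Olshanski related them to parabolic induction on the Lie algebras of the finite unitary groups, and so obtained the following.

\begin{theorem}[\cite{CO23}]\label{T:old2}
If $1/t$ is an odd prime power, then $f_{\mu\nu}^\lambda(t)\ge0$ for all partitions $\lambda,\mu,\nu$.
\end{theorem}

The same constants govern Hermitian matrices over a $p$-adic field. This goes back to Hironaka's formula for spherical functions \cite{Hir88,Hir99}, and was developed by Shen and Van Peski \cite{SVP24,SVP25}. All of these interpretations are counts, so they reach only reciprocals of prime powers. On the other hand, the branching graph of \cite{CO22}, to which Theorem \ref{T:old2} is applied in \cite{CO23}, has nonnegative edge weights for every real $0<t<1$. This leaves the problem of finding the real values of $t$ for which Theorem \ref{T:old2} holds, and of finding a counterpart of Theorem \ref{T:old1}.

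We solve both parts of the problem, for all root systems at once. The range of positivity ends at
\[
t_0=\frac{\sqrt5-1}{2}=0.618\ldots,
\]
the positive root of $1-t-t^2$, and this quadratic takes over the role of $1-t$. Below, $\hgt$ denotes the height of an element of the root lattice.

\begin{theorem}\label{T:main}
Let $R$ be an irreducible reduced root system. For dominant weights $\mu$ and $\nu$, write
\begin{align}\label{E:twist}
P_\mu(x^2;t^2)P_\nu(x;-t)=\sum_{\lambda\le2\mu+\nu}(-1)^{d}f_{\mu\nu}^\lambda(t)P_\lambda(x;-t),\qquad d=\hgt(2\mu+\nu-\lambda).
\end{align}
Then $f_{\mu\nu}^\lambda(t)\in\NN[t,1-t-t^2]$, and
\begin{align}\label{E:walk}
f_{\mu\nu}^\lambda(t)=\sum_{p\in\cW_{\mu\nu}^\lambda}t^{\,d-\deg(p)}\wt(p),
\end{align}
where the set of walks $\cW_{\mu\nu}^\lambda$ and the statistics $\deg$ and $\wt$ are those of Definition \ref{Def:walk}. Moreover, a real number $t$ satisfies $f_{\mu\nu}^\lambda(t)\ge0$ for all $\lambda,\mu,\nu$ if and only if $0\le t\le t_0$.
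\end{theorem}

For $\mathrm{GL}_n$ we have $d=n(\lambda)-2n(\mu)-n(\nu)$. Hence the coefficients in (\ref{E:twistA}) are those in (\ref{E:twist}) for any sufficiently large $n$.

Our first application is the twisted version of Maley's theorem. Let $g_{\mu\nu}^\lambda(q)=q^df_{\mu\nu}^\lambda(1/q)$ be the \term{twisted Hall polynomial}.

\begin{corollary}\label{C:Hall}
Let $c$ be a real number. All the polynomials $g_{\mu\nu}^\lambda(q)$ have nonnegative coefficients in powers of $q-c$ if and only if $c\ge(1+\sqrt5)/2$. In particular, $g_{\mu\nu}^\lambda(q)\in\NN[q-2]$.
\end{corollary}

The second application concerns harmonic functions. Take $\Lambda$ over $\RR$, with power sums $p_k$, and let $0<t<1$. Let $\cC_t$ be the cone of linear maps $\varphi:\Lambda\to\RR$ such that
\[
\varphi(p_2F)=\varphi(F)\quad\text{for all }F\in\Lambda,\qquad\varphi(\widetilde P_\lambda)\ge0\quad\text{for all }\lambda.
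\]
This cone encodes the nonnegative harmonic functions studied in \cite{CO22,CO23}. Let $\cK_t$ be the set of algebra homomorphisms $\psi:\Lambda\to\RR$ of the form
\[
\psi(p_1)=1,\qquad\psi(p_k)=\sum_i a_i^k+\frac{(-1)^{k-1}}{1-t^{2k}}\sum_i b_i^k\quad(k\ge2),
\]
where $a_i,b_i\ge0$ and $\sum_ia_i+(1-t^2)^{-1}\sum_ib_i\le1$. Part (1) below carries the mixing construction of \cite{CO23} from prime powers to a real interval.

\begin{corollary}\label{C:harm}
Let $0<t\le t_0$ and $\varphi\in\cC_t$.
\begin{enumerate}
\item For $\psi\in\cK_t$ and $0\le r\le1$, let $\Theta$ be the algebra endomorphism of $\Lambda$ with
\[
\Theta(p_{2k-1})=r^{2k-1}p_{2k-1},\qquad\Theta(p_{2k})=r^{2k}p_{2k}+2\Bigl(\frac{1-r^2}{2}\Bigr)^k\psi(p_k).
\]
Then $\varphi\circ\Theta\in\cC_t$.
\item If $\varphi$ spans an extreme ray of $\cC_t$, then there is a $\psi\in\cK_t$ such that $\varphi(p_{2k}F)=\psi(p_k)\varphi(F)$ for all $k\ge1$ and $F\in\Lambda$.
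\end{enumerate}
\end{corollary}

As in \cite{Schwer,Ram}, we obtain positivity by lifting the product to a module over an affine Hecke algebra and applying one generator at a time. The module is the one on involutions due to Lusztig and Vogan \cite{LV} and Lusztig \cite{Lus12}. That its spherical part involves the parameter $-t$ was conjectured in \cite{Lus12}, in terms of Kazhdan-Lusztig polynomials, and proved geometrically by Lusztig and Yun \cite{LY}. For $\mathrm{GL}_n$, the identification that we need (Proposition \ref{P:main}) is an algebraic form of Hironaka's theorem. We prove it directly in all types, by a computation in rank one.

Section \ref{S:2} collects the facts that we use about Hall-Littlewood polynomials, alcoves and the module of involutions. Theorem \ref{T:main} is proved in Sections \ref{S:3} and \ref{S:4}, and the two corollaries in Section \ref{S:5}. Section \ref{S:6} records what remains open.

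\section{Background and Preliminaries}\label{S:2}

Throughout, $\lambda,\mu,\nu$ are dominant weights and $\beta,\gamma,\eta$ are arbitrary weights. We compute over the field $\KK=\mathbb{Q}(\zeta)$, where $\zeta$ is an indeterminate, and we set
\[
q=-\zeta^2,\qquad t=1/q.
\]

\subsection{Weights and Hall-Littlewood polynomials}
Let $R$ be an irreducible reduced root system in a real vector space $V$, which it need not span. Let $R^+$ be its set of positive roots, $N=|R^+|$, and let $W$ be the Weyl group, with longest element $w_0$. Fix a lattice $X$ spanning $V$ that contains $R$ and on which every coroot takes integer values. We assume that for each simple root $\alpha$ there is a \term{fundamental weight} $\varpi_\alpha\in X$, pairing to $1$ with $\alpha^\vee$ and to $0$ with the other simple coroots. The weight lattice of $R$ and the lattice $\ZZ^n$ of $\mathrm{GL}_n$ both qualify.

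We write $\gamma\le\eta$ if $\eta-\gamma$ is a sum of positive roots, and we put
\[
h(\gamma)=\sum_{\alpha\in R^+}\langle\gamma,\alpha^\vee\rangle .
\]
On the root lattice, $h=2\hgt$. The group algebra $\KK[X]$ has the basis $\{x^\gamma\}$, and $F(x^2)$ denotes the image of $F\in\KK[X]$ under $x^\gamma\mapsto x^{2\gamma}$.

\begin{definition}[\term{Hall-Littlewood polynomials}]\label{Def:P}
For $F\in\KK[X]$ and a parameter $z$, let
\begin{align}\label{E:sym}
\cS_z(F)=\sum_{w\in W}w\Bigl(F\prod_{\alpha\in R^+}\frac{1-zx^{-\alpha}}{1-x^{-\alpha}}\Bigr).
\end{align}
Then $P_\lambda(x;z)=\cS_z(x^\lambda)/W_\lambda(z)$, where $W_\lambda(z)$ is the length generating function of the stabilizer of $\lambda$ in $W$.
\end{definition}

The polynomial $P_\lambda(x;z)$ equals the orbit sum of $x^\lambda$ plus a $\ZZ[z]$-linear combination of the orbit sums of smaller dominant weights \cite{NR}. It follows that the expansion (\ref{E:twist}) exists, and that
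\begin{align}\label{E:poly}
f_{\mu\nu}^\lambda(t)\in\ZZ[t],\qquad f_{\mu\nu}^{2\mu+\nu}(t)=1.
\end{align}

\subsection{Alcoves and the affine Hecke algebra}
The \term{alcoves} are the connected components of the complement in $V$ of the hyperplanes $\langle\xi,\alpha^\vee\rangle=k$, for $\alpha\in R$ and $k\in\ZZ$. We place the base alcove in the antidominant chamber:
\[
A=\{\xi\in V\mid -1<\langle\xi,\alpha^\vee\rangle<0\text{ for all }\alpha\in R^+\}.
\]
The set $S$ of reflections in the walls of $A$ generates the affine Weyl group $W_a$, and it contains the set $S_0$ of simple reflections of $W$. Let $\tau_\gamma$ be the translation by $\gamma$. We use the two groups of affine maps
\[
\widetilde W=\{\xi\mapsto\gamma+w\xi\},\qquad\widehat W=\{\xi\mapsto\gamma\pm w\xi\}\qquad(\gamma\in X,\ w\in W).
\]
Both permute the alcoves and normalize $W_a$. Thus $\widetilde W=W_a\rtimes\Omega$ and $\widehat W=W_a\rtimes\widehat\Omega$, where $\Omega$ and $\widehat\Omega$ are the stabilizers of $A$. Conjugation by an element of $\widehat\Omega$ permutes $S$.

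For $g\in\widehat W$ and $\alpha\in R^+$, let $k_\alpha(g)$ be the integer $k$ such that $k-1<\langle\xi,\alpha^\vee\rangle<k$ on $gA$. The \term{length} of $g$ is
\begin{align}\label{E:length}
\ell(g)=\sum_{\alpha\in R^+}|k_\alpha(g)|.
\end{align}
It agrees with the Coxeter length on $W_a$, and it is unchanged by inversion and by multiplication by $\widehat\Omega$ on either side. For a simple root $\alpha$,
\begin{align}\label{E:descent}
\ell(s_\alpha g)<\ell(g)\quad\Longleftrightarrow\quad k_\alpha(g)\ge1 .
\end{align}
If $g(0)=\gamma$, then each $k_\alpha(g)$ is either $\langle\gamma,\alpha^\vee\rangle$ or $\langle\gamma,\alpha^\vee\rangle+1$. The first value occurs for all $\alpha\in R^+$ exactly when $gA=\gamma+A$, and the second exactly when $gA=\gamma-A$. For a dominant weight $\lambda$, this gives
\begin{align}\label{E:bounds}
h(\lambda)\le\ell(g)\le h(\lambda)+N\qquad\text{whenever }g(0)=\lambda,
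\end{align}
with equality on the left if and only if $gA=\lambda+A$, and on the right if and only if $gA=\lambda-A$.

Let $D_\mu$ consist of the shortest element of each coset $gW\subseteq W\tau_\mu W$. By (\ref{E:bounds}), we have $\tau_\mu\in D_\mu$.

\begin{definition}[\term{Affine Hecke algebra}]
The algebra $\cH$ has the $\KK$-basis $\{T_g\mid g\in\widetilde W\}$, with
\[
T_gT_{g'}=T_{gg'}\ \text{ if }\ \ell(gg')=\ell(g)+\ell(g'),\qquad(T_s+1)(T_s-q^2)=0\ \text{ for }s\in S.
\]
We put $\one=\sum_{w\in W}T_w$, so that $T_s\one=\one T_s=q^2\one$ for $s\in S_0$.
\end{definition}

There is a unique homomorphism $\beta\mapsto\theta_\beta$ from $X$ to the units of $\cH$ such that
\[
\theta_\beta=(-q)^{-h(\beta)}T_{\tau_\beta}\qquad\text{for dominant }\beta .
\]
We write $F(\theta)$ for the image of $F\in\KK[X]$ under $x^\beta\mapsto\theta_\beta$. We need two consequences of the Bernstein relation, together with Macdonald's formula for the Satake transform.

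\begin{proposition}[see \cite{Lus89,NR}]\label{P:Hecke}
Let $\alpha$ be a simple root and $s=s_\alpha$.
\begin{enumerate}
\item If $F\in\KK[X]$ is fixed by $s$, then $F(\theta)$ commutes with $T_s$.
\item If $\langle\beta,\alpha^\vee\rangle=1$, then $\theta_{s\beta}=q^2T_s^{-1}\theta_\beta T_s^{-1}$.
\item For every dominant $\mu$, we have $\sum_{g\in D_\mu}T_g\one=(-q)^{h(\mu)}P_\mu(\theta;t^2)\one$.
\end{enumerate}
\end{proposition}

Here $-q$ is our choice of square root of the Hecke parameter $q^2$. These formulas are often stated with the dominant chamber containing the base alcove. The anti-automorphism $T_g\mapsto T_{g^{-1}}$ converts that convention into ours.

\subsection{The module of involutions}
Let
\[
\cI=\{\xi\mapsto\gamma-w\xi\mid\gamma\in X,\ w\in W,\ w^2=1,\ w\gamma=\gamma\}
\]
be the set of elements of the coset $\widetilde W\cdot(-1)$ whose square is the identity. It is the disjoint union of the finite sets
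\[
\cI_\lambda=\{\iota\in\cI\mid\iota(0)\in W\lambda\}.
\]
For each $\gamma\in X$, it contains the point reflection $\iota_\gamma:\xi\mapsto\gamma-\xi$. We have
\begin{align}\label{E:iota}
w\iota_\gamma w^{-1}=\iota_{w\gamma},\qquad\tau_\beta\iota_\gamma\tau_\beta^{-1}=\iota_{\gamma+2\beta},\qquad k_\alpha(\iota_\gamma)=\langle\gamma,\alpha^\vee\rangle+1 .
\end{align}

Call $s\in S$ an \term{ascent} of $\iota\in\cI$ if $\ell(s\iota)>\ell(\iota)$, and a \term{descent} otherwise. Define
\[
s*\iota=\begin{cases}s\iota s&\text{if }s\iota\ne\iota s,\\ s\iota&\text{if }s\iota=\iota s.\end{cases}
\]
For fixed $s$, the sets $\{\iota,s*\iota\}$ partition $\cI$ into pairs. Passing from $\iota$ to $s*\iota$ changes the length by $2$ in the first case and by $1$ in the second, and it increases the length exactly when $s$ is an ascent \cite{Lus12}.

\begin{theorem}[{\cite[Theorem 0.1]{Lus12}}]\label{T:LV}
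The $\KK$-vector space $M$ with basis $\{a_\iota\mid\iota\in\cI\}$ is an $\cH$-module, in which $T_\omega a_\iota=a_{\omega\iota\omega^{-1}}$ for $\omega\in\Omega$ and, for $s\in S$,
\begin{align}\label{E:LV}
T_sa_\iota=\begin{cases}
a_{s*\iota}&\text{if $s\iota\ne\iota s$ and $s$ is an ascent},\\
(q^2-1)a_\iota+q^2a_{s*\iota}&\text{if $s\iota\ne\iota s$ and $s$ is a descent},\\
q\,a_\iota+(q+1)a_{s*\iota}&\text{if $s\iota=\iota s$ and $s$ is an ascent},\\
(q^2-q-1)a_\iota+(q^2-q)a_{s*\iota}&\text{if $s\iota=\iota s$ and $s$ is a descent}.
\end{cases}
\end{align}
\end{theorem}

Lusztig states this for the twisted involutions of an arbitrary Coxeter system with an automorphism of order at most two. To obtain the form above, write $\iota=y\sigma$ with $y\in W_a$ and $\sigma\in\widehat\Omega$. Then $\iota^2=1$ if and only if $\sigma^2=1$ and $\sigma y\sigma=y^{-1}$. So $M$ is a direct sum of Lusztig's modules for $W_a$, one for each $\sigma$ that occurs. Conjugation by $\Omega$ preserves lengths and permutes $S$, and therefore extends the action to $\cH$.

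We abbreviate $a_\gamma=a_{\iota_\gamma}$, and we put $\ba_\lambda=\sum_{\iota\in\cI_\lambda}a_\iota$.

\begin{definition}[\term{Walks on involutions}]\label{Def:walk}
For each $g\in D_\mu$, fix an expression $g=\omega s_l\cdots s_1$ with $\omega\in\Omega$, $s_j\in S$ and $l=\ell(g)$. The set $\cW_{\mu\nu}^\lambda$ consists of all sequences $p=(g;\iota^{(0)},\ldots,\iota^{(l)})$ with $g\in D_\mu$ such that
\[
\iota^{(0)}\in\cI_\nu,\qquad\omega\iota^{(l)}\omega^{-1}=\iota_\lambda,
\]
and each step is either a {\color{blue}move}, $\iota^{(j)}=s_j*\iota^{(j-1)}$, or a {\color{blue}stay}, $\iota^{(j)}=\iota^{(j-1)}$, allowed by the following table.
\begin{center}
\upshape
\begin{tabular}{llccc}
\toprule
\multicolumn{2}{l}{position of $s_j$ relative to $\iota^{(j-1)}$}&degree&weight of a move&weight of a stay\\
\midrule
not commuting&ascent&$0$&$1$&not allowed\\
not commuting&descent&$2$&$1$&$1-t^2$\\
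commuting&ascent&$1$&$1+t$&$1$\\
commuting&descent&$2$&$1-t$&$1-t-t^2$\\
\bottomrule
\end{tabular}
\end{center}
The {\color{blue}degree} $\deg(p)$ is the sum of the degrees of the steps, and the {\color{blue}weight} $\wt(p)$ is the product of their weights.
\end{definition}

For each kind of step, the corresponding coefficient in (\ref{E:LV}) equals $q^{\text{degree}}$ times the weight.

\section{Proof of Theorem \ref{T:main}, Part I}\label{S:3}

In this section we map $\KK[X]^W$ into $M$ so that multiplication by $F(x^2)$ becomes the action of $F(\theta)$. We start with a lemma on lengths.

\begin{lemma}\label{L:conj}
Let $g\in\widetilde W$ and $\iota\in\cI$. If $a_{\iota'}$ occurs in $T_ga_\iota$, then $\ell(\iota')\le\ell(\iota)+2\ell(g)$, and equality forces $\iota'=g\iota g^{-1}$. Conversely, if $\ell(g\iota g^{-1})=\ell(\iota)+2\ell(g)$, then $T_ga_\iota=a_{g\iota g^{-1}}$.
\end{lemma}
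\begin{proof}
Apply the letters of a reduced expression of $g$ one at a time. By (\ref{E:LV}), each letter raises the length by at most $2$, and only the first line of (\ref{E:LV}) achieves this. That proves the first claim. Under the hypothesis of the second, each successive conjugation must raise the length by exactly $2$. Hence the first line of (\ref{E:LV}) applies at every step.
\end{proof}

Call $\gamma$ \term{almost dominant} if $\langle\gamma,\alpha^\vee\rangle\ge-1$ for all $\alpha\in R^+$. For such $\gamma$, equations (\ref{E:length}) and (\ref{E:iota}) give
\begin{align}\label{E:lenad}
\ell(\iota_\gamma)=h(\gamma)+N .
\end{align}
If $\beta$ is dominant, then $\ell(\tau_\beta)=h(\beta)$, so Lemma \ref{L:conj} yields $T_{\tau_\beta}a_\gamma=a_{\gamma+2\beta}$. Since $\zeta^2=-q$, this says that
\[
\theta_\beta\cdot\zeta^{-h(\gamma)}a_\gamma=\zeta^{-h(\gamma+2\beta)}a_{\gamma+2\beta}.
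\]
Consequently, for an arbitrary $\gamma\in X$, the element
\[
m(x^\gamma)=\theta_\beta^{-1}\,\zeta^{-h(\gamma+2\beta)}a_{\gamma+2\beta}
\]
is the same for all dominant $\beta$ such that $\gamma+2\beta$ is almost dominant. Extending linearly, we obtain a map $m:\KK[X]\to M$ with
\begin{align}
m(x^\gamma)&=\zeta^{-h(\gamma)}a_\gamma&&\text{for almost dominant }\gamma,\label{E:m1}\\
m\bigl(F(x^2)G\bigr)&=F(\theta)\,m(G)&&\text{for all }F,G\in\KK[X].\label{E:m2}
\end{align}

We shall compare $\one m$ with $\cS_{-t}$ by means of the straightening relations for Hall-Littlewood polynomials. For a simple root $\alpha$ with reflection $s$, set
\[
B_\alpha(\gamma)=(1+tx^\alpha)(x^\gamma+x^{s\gamma-\alpha}).
\]

\begin{lemma}\label{L:straight}
We have $\cS_{-t}(B_\alpha(\gamma))=0$. The elements $B_\alpha(\gamma)$, together with the monomials $x^\lambda$ for dominant $\lambda$, span $\KK[X]$.
\end{lemma}
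\begin{proof}
The reflection $s$ fixes $(1+tx^\alpha)(1+tx^{-\alpha})$ and permutes $R^+\setminus\{\alpha\}$, while it changes the sign of $(x^\gamma+x^{s\gamma-\alpha})/(1-x^{-\alpha})$. So the terms of (\ref{E:sym}) indexed by $w$ and $ws$ cancel.

If $\gamma$ is not dominant, choose a simple root $\alpha$ with $k=\langle\gamma,\alpha^\vee\rangle<0$. Then $B_\alpha(\gamma)$ is a nonzero multiple of $x^\gamma$ plus a combination of the $x^{\gamma+j\alpha}$ with $1\le j\le-k$. These exponents lie in the convex hull of $W\gamma$ and have a larger value of $h$. That hull is $W$-stable and contains finitely many weights, so repeating the step terminates.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{L:key}
For every simple root $\alpha$ and every $\gamma\in X$, we have $m(B_\alpha(\gamma))\in(T_{s_\alpha}-q^2)M$.
\end{lemma}
\begin{proof}
Write $s=s_\alpha$, $\varpi=\varpi_\alpha$, $B=B_\alpha$ and $k=\langle\gamma,\alpha^\vee\rangle$. Let $J$ be the preimage of $(T_s-q^2)M$ under $m$. By (\ref{E:m2}) and Proposition \ref{P:Hecke}\,(1), the space $J$ is stable under multiplication by $F(x^2)$ whenever $F$ is fixed by $s$. We must show that $B(\gamma)\in J$.

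Since $B(\gamma)=B(s\gamma-\alpha)$, the cases $k$ and $-k-2$ are equivalent, and we may assume that $k\ge-1$. Next, let $\kappa$ be the sum of the fundamental weights other than $\varpi$. It is fixed by $s$, and $x^{\pm2\kappa}B(\gamma)=B(\gamma\pm2\kappa)$. So we may add any multiple of $2\kappa$ to $\gamma$. In Cases 1 and 2, we use this to assume that $\gamma$ has a large pairing with every positive coroot other than $\alpha^\vee$.

\smallskip
\emph{Case 1: $k=-1$.} Here $B(\gamma)=2(x^\gamma+tx^{\gamma+\alpha})$, and both exponents are almost dominant. By (\ref{E:descent}) and (\ref{E:iota}), $s$ is an ascent of $\iota_\gamma$ and $s\iota_\gamma s=\iota_{\gamma+\alpha}$. Hence $T_sa_\gamma=a_{\gamma+\alpha}$. Using (\ref{E:m1}) and $h(\alpha)=2$, we find
\[
\zeta^{h(\gamma)+2}\,m(B(\gamma))=2(-q\,a_\gamma+t\,a_{\gamma+\alpha})=2t\,(T_s-q^2)a_\gamma .
\]

\smallskip
\emph{Case 2: $k=0$.} Now
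\[
B(\gamma)=x^{\gamma-\alpha}+(1+t)x^\gamma+tx^{\gamma+\alpha}.
\]
The last two exponents are dominant, and it remains to compute $m(x^{\gamma-\alpha})$. Put $\eta=\gamma+\alpha-2\varpi$. This weight is dominant and fixed by $s$, and $\gamma-\alpha=\eta+2s\varpi$. Put $g=s\tau_\varpi$. By (\ref{E:descent}) we have $\ell(g)=h(\varpi)-1$, so $T_{\tau_\varpi}=T_sT_g$. Since $q^2T_s^{-1}=T_s+1-q^2$, Proposition \ref{P:Hecke}\,(2) becomes
\[
\theta_{s\varpi}=\zeta^{-2h(\varpi)}\,T_g\,(T_s+1-q^2).
\]
The reflection $s$ commutes with $\iota_\eta$ and is a descent of it. As $h(\eta)+2h(\varpi)=h(\gamma)+2$, equations (\ref{E:m1}), (\ref{E:m2}) and the last line of (\ref{E:LV}) give
\begin{align}\label{E:case2}
\zeta^{h(\gamma)+2}\,m(x^{\gamma-\alpha})=T_g\bigl(-q\,a_\eta+(q^2-q)a_{s\iota_\eta}\bigr).
\end{align}

To evaluate the right side, note that
\[
g\iota_\eta g^{-1}=\iota_{s(\eta+2\varpi)}=\iota_{\gamma-\alpha},\qquad g(s\iota_\eta)g^{-1}=s\iota_\gamma ,
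\]
where the second equality uses $\eta+\varpi+s\varpi=\gamma$. By (\ref{E:lenad}),
\[
\ell(\iota_\eta)=\ell(s\iota_\eta)+1=h(\eta)+N,\qquad\ell(s\iota_\gamma)+1=h(\gamma)+N.
\]
Among the integers in (\ref{E:length}) for $\iota_{\gamma-\alpha}$, the only negative one is $k_\alpha=-1$. Therefore
\[
\ell(\iota_{\gamma-\alpha})=h(\gamma-\alpha)+N+2=h(\gamma)+N.
\]
Both conjugations thus raise the length by $h(\gamma)-h(\eta)=2\ell(g)$. By Lemma \ref{L:conj}, the right side of (\ref{E:case2}) equals $-q\,a_{\gamma-\alpha}+(q^2-q)a_{s\iota_\gamma}$. Adding the other two terms of $B(\gamma)$, we obtain
\[
\zeta^{h(\gamma)+2}\,m(B(\gamma))=\bigl(t\,a_{\gamma+\alpha}-q\,a_{\gamma-\alpha}\bigr)+\bigl((q^2-q)a_{s\iota_\gamma}-(q+1)a_\gamma\bigr).
\]
The first and third lines of (\ref{E:LV}) read $T_sa_{\gamma-\alpha}=a_{\gamma+\alpha}$ and $T_sa_{s\iota_\gamma}=q\,a_{s\iota_\gamma}+(q+1)a_\gamma$. Hence
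\[
\zeta^{h(\gamma)+2}\,m(B(\gamma))=(T_s-q^2)\bigl(t\,a_{\gamma-\alpha}-a_{s\iota_\gamma}\bigr).
\]

\smallskip
\emph{Case 3: $k\ge1$.} We use induction on $k$ and the identity
\[
(x^{2\varpi}+x^{2s\varpi})\,B(\gamma-2\varpi)=B(\gamma)+B(\gamma-2\alpha).
\]
Its left side lies in $J$, because $\gamma-2\varpi$ pairs to $k-2\ge-1$ with $\alpha^\vee$. If $k=1$, then $\gamma-2\alpha=s\gamma-\alpha$, and the right side is $2B(\gamma)$. If $k\ge2$, then $\gamma-2\alpha$ pairs to $k-4\ge-2$. The value $-2$ is equivalent to $0$, so $B(\gamma-2\alpha)\in J$ by induction. In either case $B(\gamma)\in J$.
\end{proof}

\begin{proposition}\label{P:Xi}
Let $\Xi:\KK[X]^W\to M$ be the linear map with $\Xi(\cS_{-t}(x^\lambda))=\one\,m(x^\lambda)$ for all dominant $\lambda$. Then
\[
\Xi\bigl(F(x^2)G\bigr)=F(\theta)\,\Xi(G)\qquad\text{for all }F,G\in\KK[X]^W.
\]
\end{proposition}
\begin{proof}
The map $\Xi$ is well defined, since the $\cS_{-t}(x^\lambda)$ form a basis of $\KK[X]^W$. The two maps $\Xi\circ\cS_{-t}$ and $\one m$ agree on dominant monomials. The first kills every $B_\alpha(\gamma)$ by Lemma \ref{L:straight}. So does the second, by Lemma \ref{L:key} and the relation $\one(T_{s_\alpha}-q^2)=0$. By the spanning statement of Lemma \ref{L:straight}, the two maps are equal.

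Now let $G=\cS_{-t}(x^\lambda)$. As $F(x^2)$ is $W$-invariant, we have $F(x^2)G=\cS_{-t}(F(x^2)x^\lambda)$. Hence
\[
\Xi\bigl(F(x^2)G\bigr)=\one\,m\bigl(F(x^2)x^\lambda\bigr)=\one\,F(\theta)\,m(x^\lambda)=F(\theta)\,\Xi(G),
\]
by (\ref{E:m2}) and Proposition \ref{P:Hecke}\,(1).
\end{proof}

\section{Proof of Theorem \ref{T:main}, Part II}\label{S:4}

We now locate the images of the Hall-Littlewood polynomials under $\Xi$, read off (\ref{E:walk}), and show that the interval $[0,t_0]$ cannot be enlarged.

\subsection{The image of the Hall-Littlewood basis}

\begin{lemma}\label{L:orbit}
For every dominant $\lambda$, the vector $\one a_\lambda$ is a scalar multiple of $\ba_\lambda$. If $\lambda$ is regular, the scalar is $q^{2N}$.
\end{lemma}
\begin{proof}
For $s\in S_0$, the pairs $\{\iota,s*\iota\}$ partition $\cI_\lambda$. By (\ref{E:LV}), the operator $T_s$ has the eigenvalues $q^2$ and $-1$ on the span of each pair, and its $q^2$-eigenvector there is $a_\iota+a_{s*\iota}$. Since $T_s\one a_\lambda=q^2\one a_\lambda$, the coefficients of $a_\iota$ and $a_{s*\iota}$ in $\one a_\lambda$ agree. So it suffices to join each element of $\cI_\lambda$ to $\iota_\lambda$ by moves with $s\in S_0$.

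Apply such moves at ascents for as long as possible. We arrive at an $\iota\in\cI_\lambda$ for which every $s\in S_0$ is a descent. By (\ref{E:descent}), the alcove $\iota A$ lies in the dominant chamber, and so $\iota(0)=\lambda$. Because $\iota=\iota^{-1}$, we also have $\ell(\iota s)<\ell(\iota)$ for all $s\in S_0$. Thus $\iota$ is the longest element of the coset $\iota W=\iota_\lambda W$. By (\ref{E:bounds}), this element is $\iota_\lambda$.

If $\lambda$ is regular, then $\cI_\lambda=\{\iota_{w\lambda}\mid w\in W\}$. By (\ref{E:length}) and (\ref{E:iota}), we have $\ell(\iota_{w_0\lambda})=h(\lambda)-N=\ell(\iota_\lambda)-2N$. Every $w\in W$ is a right factor in a length-additive factorization of $w_0$, so conjugation by $w$ raises the length of $\iota_{w_0\lambda}$ by $2\ell(w)$. Lemma \ref{L:conj} gives $T_wa_{w_0\lambda}=a_{ww_0\lambda}$. Therefore $\one a_\lambda=\one T_{w_0}a_{w_0\lambda}=q^{2N}\one a_{w_0\lambda}=q^{2N}\ba_\lambda$.
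\end{proof}

\begin{proposition}\label{P:main}
For all dominant $\mu$ and $\nu$, and with $d=\hgt(2\mu+\nu-\lambda)$, we have
\begin{align}\label{E:module}
\sum_{g\in D_\mu}T_g\,\ba_\nu=\sum_{\lambda\le2\mu+\nu}q^{d}f_{\mu\nu}^\lambda(t)\,\ba_\lambda .
\end{align}
\end{proposition}
\begin{proof}
By (\ref{E:m1}) and Lemma \ref{L:orbit}, there are scalars $e_\lambda\in\KK$ with
\[
\Xi\bigl(P_\lambda(x;-t)\bigr)=e_\lambda\,\zeta^{-h(\lambda)}\,\ba_\lambda ,
\]
and $e_\lambda=q^{2N}$ when $\lambda$ is regular. The image of $\Xi$ lies in $\one M$. So Propositions \ref{P:Hecke}\,(3) and \ref{P:Xi} give
\[
\sum_{g\in D_\mu}T_g\,\Xi\bigl(P_\nu(x;-t)\bigr)=\zeta^{2h(\mu)}\,\Xi\bigl(P_\mu(x^2;t^2)P_\nu(x;-t)\bigr).
\]
Insert (\ref{E:twist}) and multiply by $\zeta^{h(\nu)}$. Since $\zeta^{h(2\mu+\nu-\lambda)}=(-q)^d$, the signs cancel, and we get
\begin{align}\label{E:withe}
e_\nu\sum_{g\in D_\mu}T_g\,\ba_\nu=\sum_{\lambda\le2\mu+\nu}e_\lambda\,q^{d}f_{\mu\nu}^\lambda(t)\,\ba_\lambda .
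\end{align}

It remains to show that $e_\nu=q^{2N}$ for every dominant $\nu$. We compare the coefficients of $a_{2\mu+\nu}$ in (\ref{E:withe}). Each $g\in D_\mu$ is the shortest element of some coset $\tau_{w\mu}W$. Hence $\ell(g)\le\ell(\tau_{w\mu})=h(\mu)$, with equality only if $g=\tau_{w\mu}$. By the proof of Lemma \ref{L:orbit}, each $\iota\in\cI_\nu$ has length at most $h(\nu)+N$, with equality only if $\iota=\iota_\nu$. But $\ell(\iota_{2\mu+\nu})=h(\nu)+N+2h(\mu)$. By Lemma \ref{L:conj} and (\ref{E:iota}), the vector $a_{2\mu+\nu}$ can therefore occur in $T_ga_\iota$ only for $g=\tau_\mu$ and $\iota=\iota_\nu$, and there its coefficient is $1$. Together with (\ref{E:poly}), this shows that $e_\nu=e_{2\mu+\nu}$. Choosing $\mu$ regular gives $e_\nu=q^{2N}$.
\end{proof}

\begin{example}\label{Ex:GL2}
Take $\mathrm{GL}_2$ and $\mu=\nu=(2,0)$. Let $s$ be the transposition, let $\pi=s\tau_{(1,0)}\in\Omega$, and write $a'_{ii}$ for the basis vector indexed by $s\iota_{(i,i)}$. Then $D_\mu=\{\pi s\pi,\ s\pi s\pi\}$, and $T_\pi$ acts by $a_{ij}\mapsto a_{j,i+2}$ and $a'_{ii}\mapsto a'_{i+1,i+1}$. Starting from $\ba_{20}=a_{20}+a_{02}$, we find
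\begin{align*}
T_\pi\ba_{20}&=a_{04}+a_{22},\\
T_\pi T_sT_\pi\ba_{20}&=a_{06}+(q^2-q-1)a_{24}+(q^2-q)a'_{33},\\
(1+T_s)T_\pi T_sT_\pi\ba_{20}&=\ba_{60}+(q^2-q-1)\ba_{42}+(q^3-q)\ba_{33}.
\end{align*}
So (\ref{E:module}) asserts that
\[
P_{20}(x^2;t^2)P_{20}(x;-t)=P_{60}(x;-t)+(1-t-t^2)P_{42}(x;-t)-(1-t^2)P_{33}(x;-t).
\]
This can be confirmed by expanding $\bigl(x_1^4+(1-t^2)x_1^2x_2^2+x_2^4\bigr)\bigl(x_1^2+(1+t)x_1x_2+x_2^2\bigr)$.
\end{example}

\subsection{The walk formula and positivity}
Take the coefficient of $a_\lambda$ in (\ref{E:module}). On the left, write $T_g=T_\omega T_{s_l}\cdots T_{s_1}$ and expand by (\ref{E:LV}). The terms are indexed by the walks of Definition \ref{Def:walk}, and we obtain
\begin{align}\label{E:gwalk}
q^df_{\mu\nu}^\lambda(t)=\sum_{p\in\cW_{\mu\nu}^\lambda}q^{\deg(p)}\wt(p).
\end{align}
Dividing by $q^d$ proves (\ref{E:walk}).

Every $\wt(p)$ is a polynomial in $t$ with constant term $1$, so the lowest power of $t$ on the right of (\ref{E:walk}) cannot cancel. The left side is a polynomial by (\ref{E:poly}). Hence $d-\deg(p)\ge0$ for every walk. Furthermore,
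\[
1-t=(1-t-t^2)+t^2,\qquad 1-t^2=(1-t-t^2)+t .
\]
Thus each summand of (\ref{E:walk}) lies in $\NN[t,1-t-t^2]$. In particular, $f_{\mu\nu}^\lambda(t)\ge0$ for $0\le t\le t_0$.

\subsection{Sharpness}
If $t<0$ or $t>t_0$, then one of the two coefficients in the next lemma is negative. The lemma therefore completes the proof of Theorem \ref{T:main}.

\begin{lemma}\label{L:sharp}
Let $\rho$ be the sum of the fundamental weights, and let $\alpha$ be a simple root. Then
\[
f_{\rho,\rho}^{3\rho-\alpha}(t)=t,\qquad f_{2\rho,2\rho}^{6\rho-2\alpha}(t)=1-t-t^2 .
\]
\end{lemma}
\begin{proof}
If every exponent of $F\in\KK[X]$ is $\le\gamma$, let $[F]_\gamma\in\KK[y]$ be the polynomial whose coefficient of $y^j$ is the coefficient of $x^{\gamma-j\alpha}$ in $F$. Because $\alpha$ is simple, we have $[FG]_{\gamma+\eta}=[F]_\gamma[G]_\eta$. For the same reason, $[P_\lambda]_\gamma=0$ when $\lambda\le\gamma$ and $\lambda\notin\gamma-\NN\alpha$.

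Let $\lambda$ be regular, and put $k=\langle\lambda,\alpha^\vee\rangle$. The term of $P_\lambda(x;z)=\cS_z(x^\lambda)$ indexed by $w$ expands as $x^{w\lambda}$ times a power series in the monomials attached to the negative roots. The orbit $W\lambda$ lies on a sphere, so it meets the line $\lambda+\RR\alpha$ only in $\lambda$ and $s_\alpha\lambda$. Hence
\[
[P_\lambda(x;z)]_\lambda=\frac{1-zy}{1-y}+y^k\,\frac{z-y}{1-y}=1+(1-z)(y+\cdots+y^{k-1})+y^k .
\]

For $\mu=\nu=\rho$, the left side of (\ref{E:twist}) gives $(1+y^2)(1+y)$, and $P_{3\rho}(x;-t)$ gives $1+(1+t)y+\cdots$. The difference begins with $-ty$, and here $d=1$.

For $\mu=\nu=2\rho$, the left side gives
\[
\bigl(1+(1-t^2)y^2+y^4\bigr)\bigl(1+(1+t)y+y^2\bigr)=1+(1+t)y+(2-t^2)y^2+\cdots,
\]
and $P_{6\rho}(x;-t)$ gives $1+(1+t)y+(1+t)y^2+\cdots$. The difference begins with $(1-t-t^2)y^2$, and here $d=2$.
\end{proof}

For symmetric functions, the case $\mathrm{GL}_2$ of the lemma reads $f_{(1),(1)}^{(2,1)}=t$ and $f_{(2),(2)}^{(4,2)}=1-t-t^2$.

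\section{Proof of Corollaries \ref{C:Hall} and \ref{C:harm}}\label{S:5}

\begin{proof}[Proof of Corollary \ref{C:Hall}]
By (\ref{E:gwalk}), the polynomial $g_{\mu\nu}^\lambda(q)$ is a sum of products of coefficients from (\ref{E:LV}). Each of these coefficients lies in $\NN[q,q^2-q-1]$. We have
\[
q=(q-c)+c,\qquad q^2-q-1=(q-c)^2+(2c-1)(q-c)+(c^2-c-1),
\]
and all the coefficients here are nonnegative when $c\ge(1+\sqrt5)/2$. They are integers when $c=2$.

Conversely, $q^2-q-1$ is itself a twisted Hall polynomial, by Lemma \ref{L:sharp}. The inequalities $2c-1\ge0$ and $c^2-c-1\ge0$ force $c\ge(1+\sqrt5)/2$.
\end{proof}

For the second corollary we recall two facts. Let $Q_\lambda(x;z)$ be the basis dual to $P_\lambda(x;z)$. For $-1<z<1$, it is a positive multiple of $P_\lambda(x;z)$, and the Cauchy identity \cite[Chapter III, \S4]{Mac95} states that
\begin{align}\label{E:Cauchy}
\sum_\lambda P_\lambda(x;z)Q_\lambda(y;z)=\exp\Bigl(\sum_{k\ge1}\frac{1-z^k}{k}\,p_k(x)p_k(y)\Bigr).
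\end{align}
The second fact is the Hall-Littlewood case of Kerov's conjecture, proved by Matveev.

\begin{theorem}[\cite{Mat}]\label{T:Matveev}
Let $0<t<1$. An algebra homomorphism $\psi:\Lambda\to\RR$ with $\psi(p_1)=1$ is nonnegative on every $P_\mu(x;t^2)$ if and only if $\psi\in\cK_t$.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{C:harm}]
(1) We follow \cite{CO23}, with Theorem \ref{T:main} in place of Theorem \ref{T:old2}. Put $b=(1-r^2)/2$ and $\widetilde Q_\lambda=(-1)^{n(\lambda)}Q_\lambda(x;-t)$. Apply $\Theta$ in the variables $y$ to (\ref{E:Cauchy}) with $z=-t$. The right side becomes
\[
\exp\Bigl(\sum_{k\ge1}\frac{1-t^{2k}}{k}\,b^k\psi(p_k)\,p_k(x^2)\Bigr)\exp\Bigl(\sum_{k\ge1}\frac{1-(-t)^k}{k}\,r^kp_k(x)p_k(y)\Bigr).
\]
Expand both factors by (\ref{E:Cauchy}), and take the coefficient of $\widetilde P_\lambda(x)$ using (\ref{E:twistA}). This gives
\[
\Theta(\widetilde Q_\lambda)=\sum_{\mu,\nu}f_{\mu\nu}^\lambda(t)\,b^{|\mu|}r^{|\nu|}\,\psi\bigl(Q_\mu(x;t^2)\bigr)\,\widetilde Q_\nu .
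\]
The coefficients are nonnegative by Theorems \ref{T:main} and \ref{T:Matveev}. So $\varphi\circ\Theta$ is nonnegative on every $\widetilde Q_\lambda$, and hence on every $\widetilde P_\lambda$. Finally, $\Theta(p_2)=r^2p_2+1-r^2$, which gives $\varphi(\Theta(p_2F))=\varphi(\Theta(F))$.

(2) We use the argument of the Vershik-Kerov ring theorem \cite{Kerov}. For each partition $\mu$, define $\varphi_\mu(F)=\varphi\bigl(P_\mu(x^2;t^2)F\bigr)$. By Theorem \ref{T:main}, we have $\varphi_\mu\in\cC_t$. The Pieri rule gives $p_1^n=\sum_{|\mu|=n}u_\mu P_\mu(x;t^2)$ with every $u_\mu>0$. Substituting $x^2$ for $x$ shows that $\varphi=\sum_{|\mu|=n}u_\mu\varphi_\mu$.

Since $\varphi$ spans an extreme ray, each $\varphi_\mu$ is a nonnegative multiple of $\varphi$. Thus there is a linear map $\psi:\Lambda\to\RR$, nonnegative on every $P_\mu(x;t^2)$, such that
\[
\varphi\bigl(G(x^2)F\bigr)=\psi(G)\varphi(F)\qquad\text{for all }F,G\in\Lambda.
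\]
As $\varphi\ne0$, this identity implies that $\psi$ is an algebra homomorphism with $\psi(p_1)=1$. Theorem \ref{T:Matveev} gives $\psi\in\cK_t$, and taking $G=p_k$ finishes the proof.
\end{proof}

\section{Final remarks}\label{S:6}

The threshold has a simple geometric source. A nondegenerate Hermitian plane over $\mathbb{F}_{q^2}$ contains $q+1$ isotropic lines and $q^2-q$ anisotropic ones. So there are $q^2-q-1$ ways to pass from one anisotropic line to another. This number is positive for every prime power $q$, but not for every real $q>1$, and Theorem \ref{T:main} shows that it is the only obstruction to positivity on $0\le t\le1$.

The bound $t_0$ is sharp for the structure constants, but we have not shown that it is sharp for Corollary \ref{C:harm}. A negative term in the expansion of $\Theta(\widetilde Q_\lambda)$ may be outweighed by the others once $\varphi$ is applied, and we do not know whether that corollary persists for $t_0<t<1$. Nor do we classify the extreme rays of $\cC_t$: part (2) determines how the even power sums act on such a ray, but says nothing about the odd ones.

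\end{document}
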